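# Ground-state pair entanglement in spin 1/2 rings with long range interactions is confined to nearest neighbors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pair entanglement in the ground state of
$$H=\sum_{1\le j<k\le N}\rho_{k-j}^{-\alpha}\;\sigma_j\cdot\sigma_k ,$$
where $\rho_r$ is the chord distance on a ring of $N$ spins $1/2$. Gaudiano, Osenda and Raggio found numerically, for $N\le 8$, that only nearest neighbors are entangled in this state, and they expected this for all $N$. We prove it for every even $N$ and every $\alpha>0$. We also show that the ground state is a unique singlet, and that its nearest-neighbor concurrence lies between $1/4$ and that of the XXX ring. For odd $N$ and $\alpha>1$, entanglement at any fixed distance beyond nearest neighbors vanishes once $N$ is large.

## I. Introduction

Pair entanglement in antiferromagnetic ground states has been studied since O'Connor and Wootters [1] expressed the nearest-neighbor concurrence of the XXX ring through its energy. Subrahmanyam [2] argued from small rings that more distant pairs are not entangled. Jin and Korepin [3] reached that conclusion for the infinite chain from its correlation functions. Giuliano et al. [4] evaluated the ground-state entanglement of the solvable Haldane–Shastry model [5], which is the case $\alpha=2$.

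Gaudiano, Osenda and Raggio [6] asked whether slowly decaying interactions extend the range of pair entanglement. For the ground state their diagonalizations gave a negative answer at every $\alpha$ examined. For general $\alpha$ the model is frustrated and no exact solution is known, and we know of no proof covering all ring sizes.

Ground-state correlations can be bounded by combining operator positivity with a variational energy [7]. Chadha et al. [8] recently combined such bounds with reflection positivity in a computer-assisted proof of Néel order on the square lattice. Zhang and Paul [9] used reflection positivity to constrain structure factors of the $J_1$–$J_2$ model.

We follow the same general strategy, with certificates that are uniform in $N$ and $\alpha$ and can be checked by hand. Reflection positivity [10–12] reduces all distances to the single distance three. That case is settled by two operator squares and two trial states. Decimals in all bounds are rounded in the safe direction.

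## II. The model

Unless stated otherwise, $N=2n\ge4$ and $0<\alpha<\infty$. Put
$$\theta=\frac{\pi}{N},\qquad \rho_r=\frac{\sin r\theta}{\sin\theta},\qquad J_r=\rho_r^{-\alpha},\qquad w_r=J_r-J_{r+1}.$$
The Meixner–Pollaczek integral [13],
$$\int_{\mathbb R}e^{(2\phi-\pi)x}\,|\Gamma(\tfrac\alpha2+ix)|^2dx=\frac{2\pi\Gamma(\alpha)}{(2\sin\phi)^{\alpha}}\qquad(0<\phi<\pi),$$
gives, for real $0<r<N$,
$$J_r=\int_0^\infty\cosh\kappa(n-r)\,\nu(\kappa)\,d\kappa,\qquad \nu>0. \tag{1}$$
Hence $w_r=\int 2\sinh(\kappa/2)\sinh\kappa(n-\frac12-r)\,\nu\,d\kappa$ is positive and decreasing for $1\le r\le n-1$.

For any state, let $g_r$ be the average over $j$ of $-\langle\sigma_j\cdot\sigma_{j+r}\rangle$, and set
$$m_r=1-\tfrac23(g_1+\dots+g_r),\qquad m_0=1 .$$
In a singlet, $\sum_{r=1}^{N-1}g_r=3$. Therefore $m_r=\frac13\sum_{s=r+1}^{N-1-r}g_s$ for $r<n$, and $m_{N-1-r}=-m_r$. Summation by parts gives
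$$\langle H\rangle=\tfrac{3N}{2}(\mathcal E-1),\qquad \mathcal E=\sum_{r=1}^{n-1}w_rm_r .$$

**Lemma 1.** *For couplings of the form (1), the ground state is unique and is a singlet. There is a probability measure $p$ on $[-1,1]$ such that $g_r=\int g_r(\lambda)\,dp$ and $m_r=\int m_r(\lambda)\,dp$, where*
$$g_r(\lambda)=\frac32\,\frac{\lambda^{r-1}+\lambda^{N-1-r}}{1+\lambda+\dots+\lambda^{N-2}},\qquad m_r(\lambda)=\frac{\lambda^r-\lambda^{N-1-r}}{1-\lambda^{N-1}} . \tag{2}$$

*Proof.* We use the argument of Lieb [11] and Lieb and Schupp [12]. Let $\Omega$ be the product of singlets on the pairs $(j,\bar j)$, with $\bar j=N+1-j$ and $j\le n$. Every vector is $(M\otimes1)\Omega$ for an operator $M$ on the sites $1,\dots,n$, and $\sigma^a_{\bar k}$ acts as $M\mapsto-M\sigma_k^a$.

The matrix $K_{jk}=J_{j+k-1}$ of couplings between $j$ and $\bar k$ is positive definite by (1). Thus $H$ acts as
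$$M\mapsto H_LM+MH_L-\sum_{i,a}T_i^aMT_i^a,\qquad T_i^a=\sum_j(K^{1/2})_{ij}\sigma_j^a ,$$
where $H_L$ contains the bonds within the first half. This map commutes with taking adjoints, so Hermitian matrices span the ground space.

Let $M=M_+-M_-$ be a Hermitian ground state, split into positive and negative parts. Replacing it by $M_++M_-$ preserves the norm and changes the energy form by $-4\sum\operatorname{tr}(M_+T_i^aM_-T_i^a)\le0$. So $M_\pm$ also lie in the ground space. Take the expectation of the eigenvalue equation for $M_\pm$ in a vector of $\ker M_\pm$. This shows that the kernel is invariant under all $T_i^a$, hence under all $\sigma_j^a$. So $M_\pm$ is zero or invertible, and $M$ is definite.

Two definite matrices cannot be orthogonal, which proves uniqueness. The ground state overlaps the singlet $\Omega$ because $\operatorname{tr}M\neq0$, so it is a singlet.

By uniqueness the correlations are translation invariant. With $M>0$ normalized,
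$$g_{j+k-1}=\sum_a\operatorname{tr}(M\sigma_j^aM\sigma_k^a)$$
is a positive definite Hankel matrix. By Gauss quadrature, $g_r=\int\lambda^{r-1}d\mu$ for $1\le r\le N-1$, with $\mu$ positive and finitely supported. Average this formula with the one for $g_{N-r}=g_r$. An atom at $\lambda$ then contributes a positive multiple of what an atom at $1/\lambda$ contributes, so we may take $|\lambda|\le1$. The singlet sum rule fixes the normalization in (2). ∎

For $\lambda=e^{-\kappa}$, $m_r(\lambda)$ is a positive multiple of $\sinh\kappa(n-\frac12-r)$. For $\lambda=-e^{-\kappa}$ it is a positive multiple of $(-1)^r\cosh\kappa(n-\frac12-r)$. Consequently the ground state satisfies
$$\sum_{r=2}^{n-1}w_rm_r\ge0,\qquad m_2+m_3\ge0\ \ (N\ge8),\qquad m_4\ge0,\ \ m_4+m_5\ge0\ \ (N\ge10). \tag{3}$$

**Lemma 2.** *Let $N\ge8$, and let all indices be at most $n-1$.*

- (a) *For $r>s$, the ratio $w_r/w_s$ decreases with $\alpha$.*
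- (b) $w_2+w_3\le J_2w_1\le w_1$.
- (c) *If $\alpha\ge1$, then $w_2\le w_1/3$, and $w_r\le 6w_2/(r(r+1))$ for $r\ge2$.*
- (d) *If $\alpha\le1$, then $w_2-w_3\ge w_1/6$.*

*Proof.* We have $w_r=\alpha\int_r^{r+1}\rho_s^{-\alpha-1}\rho_s'\,ds$. Raising $\alpha$ multiplies the integrand by a decreasing function, which gives (a). Part (b) follows from $\rho_4\le\rho_2^2$.

At $\alpha=1$ the integrand is proportional to $s^{-2}\,t^2\cos t/\sin^2t$, with $t=s\theta$. The factor $t^2\cos t/\sin^2t$ decreases, since its logarithmic derivative is at most $2/t-2/\sin t$. Together with (a), this gives (c).

For (d), put $x=\rho_2\in(\sqrt2,2)$, so that $\rho_3=x^2-1$ and $\rho_4=x(x^2-2)$. Let
$$F(\alpha)=6(w_2-w_3)-w_1=-1+7\rho_2^{-\alpha}-12\rho_3^{-\alpha}+6\rho_4^{-\alpha}.$$
By the rule of signs for exponential sums, $F$ has at most three real zeros. Also $F(0)=0$ and $F(\infty)=-1$.

The derivative $F'(0)=12\ln(x^2-1)-13\ln x-6\ln(x^2-2)$ decreases in $x$, because $6/x^2+6/(x^2-2)\ge12/(x^2-1)$. It therefore exceeds $\ln(3^{12}/2^{19})>0$. Finally,
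$$\rho_3\rho_4F(1)=(2-x)\big[2+(2-x)(1+7x+3x^2-x^3)\big]>0 .$$
A negative value of $F$ in $(0,1)$ would force four zeros. ∎

We need two singlet trial states. The first is the Haldane–Shastry ground state (HS). Its correlations are [14, Sec. 3]
$$g_r^{HS}=(-1)^{r-1}\frac{6}{N\sin r\theta}\sum_{j\text{ odd},\ 0<j<N}\frac{\sin jr\theta}{j}. \tag{4}$$

The second is a matrix product state (MP) of the form introduced by Brehmer, Mikeska and Neugebauer [15]. On the pair $(2j-1,2j)$, let $|s\rangle$ be the singlet and $|t_a\rangle=\sigma^a_{2j}|s\rangle$. With auxiliary Pauli matrices $\tau^a$, the state is
$$\operatorname{tr}\prod_{j=1}^n\frac1{\sqrt{21}}\Big(3|s\rangle_j+2\sum_a\tau^a|t_a\rangle_j\Big).$$

**Lemma 3.** *For $N\ge6$ we have $g_3^{HS}<1$. For $N\ge14$,*
$$\mathcal E^{HS}\le-0.1789\,w_1+0.3300\,w_2-0.0671\,w_3+0.1326\,w_4\qquad(\alpha\ge1), \tag{5}$$
$$\mathcal E^{MP}\le-0.1451\,w_1+0.2178\,w_2-0.0345\,w_3+0.071\,w_4\qquad(\alpha>0). \tag{6}$$

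*Proof.* The sum in (4), extended over all positive odd $j$, equals $\pi/4$. In the terms with $j>N$, write $1/j=\int_0^\infty e^{-jt}dt$. This gives
$$g_r^{HS}=\frac{(-1)^{r-1}3\theta}{2\sin r\theta}+b_r,\qquad 0\le b_r=\frac3N\int_0^\infty\frac{e^{-Nt}\cosh t\;dt}{\sinh^2t+\sin^2r\theta}\le\frac3{N^2\sin^2r\theta}.$$
Since $N\sin3\theta\ge6$, we get $g_3^{HS}\le\pi/4+1/12<1$.

Summing over distances gives $m_r^{HS}=(-1)^ru_r+v_r$, where $u_r$ is decreasing and
$$\frac{\theta}{2\sin(r+1)\theta}\le u_r\le\frac{\theta}{2\sin(r+\frac12)\theta},\qquad 0\le v_r\le\frac{2}{\pi^2(r+\frac12)} .$$
For $u_r$, use (1) with $\alpha=1$ and the identity
$$\sum_{j=-k}^k(-1)^{k-j}\cosh\kappa j=\frac{\cosh\kappa(k+\frac12)}{\cosh(\kappa/2)},$$
whose right side lies between $\cosh\kappa k$ and $\cosh\kappa(k+\frac12)$. For $v_r$, bound the sum of the convex function $\sin^{-2}$ by its integral.

For $N\ge14$ it follows that $m_2^{HS}\le0.2920$, $m_3^{HS}\le-0.0671$ and $u_4\le0.1326$. By Lemma 2(c),
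$$\sum_{r\ge4}w_rm_r^{HS}\le w_4u_4+\frac{6w_2}{\pi^2}\sum_{r\ge4}\Big(\frac1{r^2}-\frac1{(r+1)^2}\Big)\le0.1326\,w_4+0.038\,w_2 .$$

For $r=1$, (4) equals $(3/\pi)(\theta/\sin\theta)$ times a midpoint sum, of step $2\theta$, for $\mathrm{Si}(\pi)=\int_0^\pi t^{-1}\sin t\,dt>1.8519$. The second derivative of the integrand is at most $1/3$ in modulus, so the error is at most $\pi\theta^2/18$. Since $\theta/\sin\theta\ge1+\theta^2/6$, we obtain $g_1^{HS}\ge3\cdot1.8519/\pi$. Hence $m_1^{HS}\le-0.1789$, which proves (5).

The transfer map of MP fixes $1$ and multiplies each $\tau^a$ by $\Lambda=5/21$. With a spin component inserted, it acts as follows:

- $\sigma^a_{2j}$ sends $1\mapsto\frac4{21}\tau^a$ and $\tau^a\mapsto\frac{20}{21}$;
- $\sigma^a_{2j-1}$ sends $1\mapsto-\frac{20}{21}\tau^a$ and $\tau^a\mapsto-\frac4{21}$.

Both insertions annihilate the other two Pauli matrices. Thus $g_r^{MP}=(\gamma_r+\gamma_{N-r})/(1+3\Lambda^n)$ for $2\le r\le N-2$, where
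$$\gamma_{2k}=-\tfrac{240}{441}\Lambda^{k-1},\qquad \gamma_{2k+1}=\tfrac{600\Lambda+24}{441}\Lambda^{k-1}.$$
Summing gives, for $1\le r<n$,
$$m_r^{MP}=\frac{\mu_r-\mu_{N-1-r}}{1+3\Lambda^n},\qquad \mu_{2k-1}=-\tfrac{64}{441}\Lambda^{k-1},\quad \mu_{2k}=\tfrac{96}{441}\Lambda^{k-1}.$$
For $n\ge7$ this yields the first three coefficients in (6). The terms with odd $r$ are negative. Those with even $r\ge4$ sum to at most $(96\Lambda+64\Lambda^3)/(441(1-\Lambda))<0.071$. ∎

## III. Entanglement

A rotation invariant state of two spins at separation $r$ has singlet weight $(1+g_r)/4$. Its concurrence [16] is therefore
$$C_r=\max\{0,(g_r-1)/2\}.$$
For odd $N$ we use, as in [6], the normalized projector on the ground space. The value $\alpha=\infty$ denotes the XXX ring.

**Theorem.** *The ground state has the following properties.*

- (i) *For every even $N\ge4$ and every $0<\alpha\le\infty$, we have $C_r=0$ for all $2\le r\le N/2$.*
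- (ii) *For the same $N$ and $\alpha$, we have $\frac14\le C_1(\alpha)\le C_1(\infty)$.*
- (iii) *For even $N\ge14$ and $\alpha\ge1$, we have $C_1\ge0.384-0.28\min\{\frac13,\,(2\cos\frac\pi N)^{-\alpha}\}$.*
- (iv) *For fixed $1<\alpha<\infty$ and $r\ge2$, we have $C_r=0$ for all sufficiently large odd $N$.*

The even XXX ring has a unique ground state [17], so the case $\alpha=\infty$ follows from finite $\alpha$ by continuity.

**Nearest neighbors.** We have $C_1=\frac14-\frac34m_1$ whenever the right side is nonnegative. A product of nearest-neighbor singlets has $\mathcal E=0$. By (3), the ground state therefore has $w_1m_1\le\mathcal E\le0$. The XXX ground state maximizes $g_1$, which completes (ii).

Using (5) instead gives $m_1\le-0.1789+0.37\,w_2/w_1$. Lemma 2(b,c) then gives (iii).

**Reduction to distance three.** Let $2\le r\le n$.

Suppose $r$ is even. For $\lambda<0$ we have $g_r(\lambda)\le0$. For $\lambda\ge0$, the $N-1$ numbers $g_s(\lambda)$ are nonnegative and sum to $3$, and at least $2r-1\ge3$ of them are as large as $g_r(\lambda)$. Hence $g_r\le1$.

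If $r$ is odd, (2) gives $g_r(\lambda)\le g_3(\lambda)$. So (i) reduces to $g_3\le1$ for $N\ge6$.

For $N=6$, put $A=\sum_j\sigma_j\cdot\sigma_{j+1}$ and $B=\sum_{j=1}^3\sigma_j\cdot\sigma_{j+3}$. On singlets, $H=w_1A-w_2B$ up to a constant. Comparison with the ground state of $A$ shows that $g_3=-\langle B\rangle/3$ is at most its XXX value.

Consider the plane spanned by the product of antipodal singlets and the singlet with both sublattice spins $3/2$. It is invariant, and in a suitable basis $A=-4-6\tau^z-4\tau^x$ and $B=-5+4\tau^x$ on it. The XXX ground state overlaps the second vector by the Marshall sign rule [17], so it lies in this plane. Hence $g_3\le(5-8/\sqrt{13})/3<0.93$.

Now let $N\ge8$. By Lemma 1, $g_3$ is continuous in $\alpha$. By Lemma 3, it is below $1$ at $\alpha=2$. It thus suffices to derive a contradiction from the assumption
$$g_3=1,\qquad\text{that is,}\qquad m_3=m_2-\tfrac23 . \tag{7}$$
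We show that (7) forces the ground-state energy above that of a trial state.

**Two operator squares.** For distinct sites $0,k,l$,
$$(\sigma_0\cdot\sigma_k)^2=3-2\sigma_0\cdot\sigma_k,\qquad \{\sigma_0\cdot\sigma_k,\ \sigma_0\cdot\sigma_l\}=2\sigma_k\cdot\sigma_l .$$
These are the identities behind the star bounds of Quantum Max Cut [18]. Expanding the square of $2d+\sum_{1\le k<n}f_k\,\sigma_0\cdot(\sigma_k+\sigma_{-k})$, with real $d$ and $f_k$, gives
$$2d^2-4d\sum_kf_kg_k+\sum_kf_k^2(3+2g_k-g_{2k})-2\sum_{k<l}f_kf_l\,(g_{l-k}+g_{l+k})\ge0. \tag{8}$$
For $N\ge10$ take first $f=(4,-2,1,-2)$, $d=45/4$, and then $f=(3,0,1,-2)$, $d=31/4$. Substituting $g_r=\frac32(m_{r-1}-m_r)$ gives
$$\tfrac{379}4+190m_1-77m_2+97m_3-66m_4-29m_5+13m_6-8m_7+4m_8\ge0, \tag{9}$$
$$\tfrac{445}{12}+56m_1-2m_2+81m_3-52m_4-13m_5+5m_6-8m_7+4m_8\ge0. \tag{10}$$

**Three polynomial inequalities.** For a polynomial $R=\sum c_k\lambda^k$, put $R_N(\lambda)=R(\lambda)-\lambda^{N-2}R(1/\lambda)$. By (2),
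$$R[m]:=\sum_kc_k(m_k+m_{k+1})=\int\frac{1+\lambda}{1-\lambda^{N-1}}\,R_N(\lambda)\,dp ,$$
with the integrand extended continuously to the endpoints. Suppose that $R\ge0$ on $[0,1]$ and on $(-\infty,-1]$, and that $R_{N_0}\ge0$ on $(-1,1)$. Then $R[m]\ge0$ for all even $N\ge N_0$. Indeed, $R_N$ lies between $R$ and $R_{N_0}$ for $\lambda>0$, and $R_N\ge R_{N_0}$ for $\lambda<0$.

The first polynomial is $R=(1+\lambda)^2(1-4\lambda+5\lambda^2)\ge0$, for which $R_{10}=(1-\lambda)^5(1+\lambda)^3$. With (7), the inequality $R[m]\ge0$ reads
$$11m_4+5m_5\ge m_1+\tfrac53\qquad(N\ge10). \tag{11}$$

The other two are used with $N_0=14$:
$$P=6-6\lambda-61\lambda^2+48\lambda^3+216\lambda^4-100\lambda^5+48\lambda^6-16\lambda^7,$$
$$Q=6-13\lambda-28\lambda^2+44\lambda^3+60\lambda^4-34\lambda^5+24\lambda^6-8\lambda^7 .$$
For $\lambda\le-1$ both are positive, since the terms of degrees 4 and 5 dominate those of degrees 2 and 3.

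On $[0,1]$, replacing $\lambda^5,\lambda^6,\lambda^7$ by $\lambda^4$ lowers $P$ by $\lambda^4(1-\lambda)(68-32\lambda+16\lambda^2)$ and $Q$ by $\lambda^4(1-\lambda)(18-16\lambda+8\lambda^2)$. Both amounts are nonnegative. What remains is, respectively,
$$\lambda(\lambda-0.4)^2(148\lambda+166.4)+(48.44\lambda^2-32.624\lambda+6),$$
$$\lambda(\lambda-0.4)^2(42\lambda+77.6)+(27.36\lambda^2-25.416\lambda+6).$$
The two final quadratics have negative discriminant.

Lastly, $R_{14}=\lambda^5(1-\lambda^2)\,G(\lambda+1/\lambda)$ for a quintic $G$. We need $G(2+z)\ge0$ and $-G(-2-z)\ge0$ for $z\ge0$. The table gives the coefficients.

| | $1$ | $z$ | $z^2$ | $z^3$ | $z^4$ | $z^5$ |
|---|---|---|---|---|---|---|
| $P$: $G(2+z)$ | 254 | −112 | −108 | 107 | 54 | 6 |
| $P$: $-G(-2-z)$ | 194 | −256 | 48 | 203 | 66 | 6 |
| $Q$: $G(2+z)$ | 85 | −94 | −61 | 84 | 47 | 6 |
| $Q$: $-G(-2-z)$ | 3 | 74 | 397 | 292 | 73 | 6 |

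The last row is positive. In the others, drop the terms $z^4,z^5$ and use $z^3\ge2z^2-z$. This leaves $254-219z+106z^2$, $194-459z+454z^2$ and $85-178z+107z^2$, all with negative discriminant.

Adding $P[m]/4$ to (9), and $Q[m]/2$ to (10), cancels $m_4,\dots,m_8$. With (7) we obtain
$$m_1\ge-\tfrac{27}{152},\qquad 15m_1+19m_2\ge\tfrac{11}2\qquad(N\ge14). \tag{12}$$

**The contribution of longer distances.** For $N\ge10$ we claim
$$\sum_{r=4}^{n-1}w_rm_r\ \ge\ \frac{w_4}{17}(11m_4+5m_5)\ \ge\ \frac{w_4}{17}\Big(m_1+\frac53\Big). \tag{13}$$
The second inequality is (11). It suffices to check the first for each $\lambda$. For $\lambda\ge0$ it holds because all terms are nonnegative and $m_5\le m_4$.

For $\lambda<0$, put $a_r=w_r|m_r|$ and $S=a_4-a_5+\dots\pm a_{n-1}$. The $a_r$ decrease, so $S\ge w_4(|m_4|-|m_5|)$. Moreover $a_r=\varphi(n-\frac12-r)$, where $\varphi$ is a positive mixture of products $\sinh\cdot\cosh$. Thus $\varphi$ is convex and increasing, with $\varphi(0)=0$. Then
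$$2S-a_4=(a_4-a_5)-(a_5-a_6)+\dots\pm a_{n-1}$$
is an alternating sum of decreasing terms, so $S\ge w_4|m_4|/2$. Twelve times this bound plus five times the previous one gives (13).

**Rings with $N\ge14$.** Under (7),
$$\sum_{r\le3}w_rm_r=w_1m_1+(w_2+w_3)m_2-\tfrac23w_3 .$$
Since $w_2+w_3\le w_1$, this is minimized over the region (12) at its corner, $m_1=-27/152$, $m_2=1241/2888$. Adding (13),
$$\mathcal E\ge-0.1777\,w_1+0.4297\,w_2-0.2370\,w_3+0.0875\,w_4 .$$
For $\alpha\ge1$, (5) and Lemma 2(c) give
$$\mathcal E-\mathcal E^{HS}\ge0.0012\,w_1+0.0997\,w_2-0.1699\,w_3-0.0451\,w_4\ge0.0012\,w_1 .$$
For $\alpha\le1$, (6) and Lemma 2(d) give
$$\mathcal E-\mathcal E^{MP}\ge-0.0326\,w_1+0.2119\,(w_2-w_3)\ge0.0027\,w_1 .$$
Either inequality contradicts the minimality of the ground-state energy.

**Rings with $N=8,10,12$.** We use (7), the symmetry $m_{N-1-r}=-m_r$, and the bound $m_2\le m_1+\frac23$, which expresses $g_2\ge-1$.

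For $N=12$, (9) and (10) become
$$\tfrac{131}4+190m_1+16m_2\ge58m_4+42m_5,\qquad -\tfrac{57}4+56m_1+75m_2\ge44m_4+18m_5 .$$
By (3) and (11), the right sides are at least $\frac83(m_1+\frac53)$ and $\frac{18}5(m_1+\frac53)$. Hence $m_1\ge-0.1917$ and $52.4m_1+75m_2\ge20.25$.

For $N=10$ they become
$$\tfrac{155}4+186m_1+15m_2\ge37m_4,\qquad -\tfrac{163}{12}+52m_1+82m_2\ge39m_4 ,$$
and (11) reads $6m_4\ge m_1+\frac53$. Hence $m_1\ge-0.1975$ and $45.5m_1+82m_2\ge\frac{293}{12}$.

For $N=8$ the sum rule gives $g_4=1-2g_1-2g_2$. Apply (8) with $f=(2,0,1)$, $d=14/3$, and with $f=(0,1)$, $d=-1$. This gives
$$\tfrac{341}9-\tfrac{64}3g_1-g_2\ge0,\qquad 2+g_1+4g_2\ge0 .$$
Hence $g_1\le1382/759$, so $m_1\ge-0.2139$. Also $m_2\ge\frac13$ by (3).

Evaluating at the corner as before, and adding (13) when $N\ge10$, gives the first column below. The second column follows from (4); for $N=12$ the omitted value $m_5^{HS}$ is negative. The last column bounds the ratios by their limits as $\alpha\to0$, namely $\ln(\rho_{r+1}/\rho_r)/\ln(\rho_3/\rho_2)$, using Lemma 2(a).

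| $N$ | Coefficients of $w_1,w_2,\dots$ in a lower bound for $\mathcal E$ | Upper bounds for $m_1^{HS},m_2^{HS},\dots$ | Upper bounds for $w_3/w_2$, $w_4/w_2$ |
|---|---|---|---|
| 8 | −0.2139, 0.3333, −0.3334 | −0.2152, 0.2801, −0.1809 | 0.30 |
| 10 | −0.1975, 0.4073, −0.2594, 0.086 | −0.2020, 0.2769, −0.1414, 0.1670 | 0.51, 0.16 |
| 12 | −0.1917, 0.4039, −0.2628, 0.086 | −0.1949, 0.2754, −0.1221, 0.1619 | 0.59, 0.32 |

In each row $\mathcal E-\mathcal E^{HS}\ge0.001\,w_1+0.007\,w_2>0$. This excludes (7) and completes the proof of (i). ∎

**Odd rings.** Let $\mathcal K$ be the set of sequences
$$g_s=\tfrac32\int\lambda^{s-1}(1-\lambda)\,dp(\lambda),\qquad s\ge1,$$
with $p$ a probability measure on $[-1,1]$. It is convex and weak-* compact in $\ell^\infty$. Since $|m_s(\lambda)-\lambda^s|\le2s/(N-s)$, it contains every limit, as $N\to\infty$, of the sequences in Lemma 1.

Fix $\alpha>1$, and let $g^*$ be a limit of ground-state correlations along odd $N$. It maximizes $\sum s^{-\alpha}g_s$ among translation invariant states of the infinite chain. This is because the couplings converge in $\ell^1$, and any such state restricted to $N$ sites is a trial state.

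Let $h_s=\int e^{-\kappa s}\phi(\kappa)\,d\kappa$, with $\phi$ continuous and compactly supported in $(0,\infty)$. For small $\varepsilon>0$, the sequence $K_s=s^{-\alpha}+\varepsilon h_s$ is the Laplace transform of a positive density. Lemma 1 therefore applies to even rings with couplings $K_s+K_{N-s}$. A limit $g^\varepsilon\in\mathcal K$ of their correlations maximizes $\sum K_sg_s$. Comparing the two maximizers gives
$$\sum h_sg_s^*\le\sum h_sg_s^\varepsilon .$$
The sequences $h$ are dense in $\ell^1$, since a bounded sequence annihilating them has zero generating function. By the Hahn–Banach theorem, $g^*\in\mathcal K$.

It follows that $g_r^*\le3/8$ for even $r$, and $g_r^*\le g_3^*$ for odd $r\ge3$. Suppose $g_3^*\ge1$. Mixing $g^*$ with a limit along even $N$ gives a maximizer in $\mathcal K$ with $g_3=1$.

This maximizer satisfies (8), being a mixture of limit states. The inequalities $R[m]\ge0$ and the first inequality of (13) were proved for each $\lambda$, so they pass to the limit and hold on $\mathcal K$. Lemma 2 and the trial bound (5) pass to the limit as well. The estimate for $N\ge14$ then puts $\mathcal E$ at least $0.0012\,w_1$ above its minimum, a contradiction.

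So every limit has $g_r^*<1$ for all $r\ge2$, which proves (iv). ∎

## IV. Concluding remarks

For even rings, the ground-state observation of [6] holds at every size and for every range of the interaction: a pair of spins is entangled exactly when the two are neighbors. The proof covers the frustrated regime $\alpha\le1$, where the couplings are not summable, and it includes every even XXX ring.

The nearest-neighbor concurrence stays between $1/4$ and the XXX value, which tends to $2\ln2-1\approx0.386$ [1]. For $N\ge14$, its lower bound approaches $0.384$ exponentially fast in $\alpha$. These bounds do not show that the variation of about $2.5\%$, reported in [6] for $N=8$, persists for large rings.

Two questions remain open. For odd $N$, our result requires $\alpha>1$ and is not uniform in the distance. The observations of [6] on excited states, including the special role of $\alpha=2$, lie outside this method.
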